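\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\val}{\operatorname{val}}
\newcommand{\bR}{\beta_{\mathrm R}}
\newcommand{\bM}{\beta_{\mathrm M}}
\newcommand{\bL}{\beta_{\mathrm L}}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{Maximum bisections above the matching bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a problem posed by Gutin and Yeo in 2010: deciding whether a
graph with $n$ vertices and $m$ edges has a bisection of size at least
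$\lceil nm/(2(n-1))\rceil+k$ is fixed-parameter tractable in $k$.
The problem can be solved in time $2^{8k}n^{O(1)}$ and has a kernel
with $O(k)$ vertices. The same running time holds above the stronger
bound $(m+\nu)/2$, where $\nu$ is the matching number, and time
$2^{O(k)}n^{O(1)}$ suffices above the Edwards-type bound of Lee, Loh,
and Sudakov. A linear exponent is optimal under the Exponential Time
Hypothesis. The proof packs small balanced blocks built on a maximum
matching and shows that, apart from at most $48$ vertices, the rest of
the graph consists of cliques attached along a pseudoforest.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ be a finite simple graph with $n$ vertices and $m$ edges.
A \emph{bisection} of $G$ is a partition of $V(G)$ into two parts whose
sizes differ by at most one. Its \emph{size} is the number of edges
between the parts, and $b(G)$ denotes the largest size of a bisection.
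We write $\nu$ for the matching number of $G$ and $\Delta$ for its
maximum degree. A problem with parameter $k$ is \emph{fixed-parameter
tractable} if it can be solved in time $f(k)n^{O(1)}$ for a computable
function $f$. A \emph{kernel} is an equivalent instance, computed in
polynomial time, whose size is bounded in terms of $k$.

For unrestricted cuts, Edwards \cite{Edwards1973,Edwards1975} proved
that a connected graph has a cut of size at least $m/2+(n-1)/4$.
Mahajan and Raman \cite{MR1999} began the study of how hard it is to
exceed such a guarantee by $k$. Crowston, Jones, and Mnich
\cite{CJM2015} showed that exceeding the Edwards bound is
fixed-parameter tractable, and Etscheid and Mnich \cite{EM2018} found a
kernel with $O(k)$ vertices. Many related results are surveyed by Gutin
and Mnich \cite{GM2022}.

For bisections, stars show that the Edwards bound fails. Three general
lower bounds take its place. For even $n$, a uniformly random bisection
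gives the first, and splitting the edges of a maximum matching gives
the second \cite{GY2010}:
\[
 \bR=\frac{nm}{2(n-1)},\qquad \bM=\frac{m+\nu}{2}.
\]
The third is due to Lee, Loh, and Sudakov \cite{LLS2013}. They call a
connected graph $T$ \emph{tight} if, for every vertex $v$, the graph
$T-v$ has a perfect matching, and no edge of any such matching has
exactly one end adjacent to $v$. With $\tau$ denoting the number of
tight components of $G$, their bound is
\[
 \bL=\frac m2+\frac{n-\max\{\tau,\Delta-1\}}4.
\]
For recent sharp bounds under degree restrictions, see
\cite{GGYZ2026,WZ2026}.

Our subject is the complexity of exceeding these bounds. Gutin and Yeo
\cite{GY2010} treated the weaker guarantee $\lceil m/2\rceil$ and
obtained a kernel with $O(k^2)$ vertices, which Mnich and Zenklusen
\cite{MZ2012} reduced to $O(k)$ vertices. In that setting a matching
with $2k$ edges already certifies a positive answer, so only graphs with
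a small vertex cover need attention. This reduction is unavailable above
$\bR$, which is attained by every complete graph of even order. Gutin
and Yeo ended their paper with the following problem, which to our
knowledge has remained open.

\begin{problem}[Gutin and Yeo \cite{GY2010}]\label{prob:GY}
Determine the parameterized complexity of deciding whether
$b(G)\geq\lceil\bR\rceil+k$, where $k$ is the parameter.
\end{problem}

\begin{theorem}\label{thm:target}
Whether $b(G)\geq\lceil\bR\rceil+k$ can be decided in time
$2^{8k}n^{O(1)}$, and this problem has a kernel with $O(k)$ vertices.
Unless the Exponential Time Hypothesis fails, it cannot be solved in
time $2^{o(k)}n^{O(1)}$.
\end{theorem}

The algorithm comes from a result about the other two bounds.

\begin{theorem}\label{thm:general}
Given a graph $G$ and integers $K,k\geq0$, one can decide whether
$b(G)\geq K$
\begin{enumerate}[label=(\roman*)]
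\item in time $2^{8k}n^{O(1)}$, provided that $K\leq\bM+k$;
\item in time $2^{56k}n^{O(1)}$, provided that $K\leq\bL+k$.
\end{enumerate}
\end{theorem}

We always have $\bM\geq\bR$, and the difference is $n/4-O(1)$ for graphs
of bounded degree with a perfect matching. Part (ii) extends the
tractability theorem of \cite{CJM2015} from cuts to bisections, although
with a larger constant in the exponent. Indeed, adding $n_0$ isolated
vertices to a connected graph of order $n_0$ makes $b(G)$ equal to its
maximum cut and gives $\bL\geq m/2+(n_0-1)/4$. Our kernel applies only
to Problem~\ref{prob:GY}; we do not obtain polynomial kernels for the
two parameters in Theorem~\ref{thm:general}.

\paragraph{Notation and conventions.}
As in \cite{GY2010}, an input graph of odd order is first given an extra
isolated vertex. This preserves $b(G)$ and $\bM$ and does not decrease
$\bL$. Thus $n$ is even throughout. We put $A_{uv}=1$ if $uv$ is an edge
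and $A_{uv}=0$ otherwise, and $e(S,T)$ counts the edges between disjoint
sets $S$ and $T$. A \emph{signing} of $U\subseteq V(G)$ is a vector
$x\in\{-1,1\}^U$. It is \emph{balanced} if its entries sum to zero, and
its \emph{value} is
\[
 \val(x)=-\sum_{uv\in E(G[U])}x_ux_v.
\]
We call $-x_ux_v$ the \emph{contribution} of the edge $uv$. A balanced
signing of $V(G)$ describes a bisection of size $(m+\val(x))/2$, so the
largest value of such a signing is $s(G):=2b(G)-m$.

\section{Reduction to clique pseudoforests}
\label{sec:reduction}

A \emph{clique pseudoforest} is a graph together with a partition of its
vertices into cliques, some of which are assigned a \emph{parent}, a
vertex outside the clique. We require that
\begin{enumerate}[label=(\roman*)]
\item every parent is adjacent to all vertices of its assigned clique,
and there are no other edges between different cliques;
\item no two cliques contain each other's parents.
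\end{enumerate}
Draw an arc from each clique with a parent to the clique containing that
parent. All outdegrees are at most one, so each component of this digraph
is a rooted tree or has exactly one cycle.

We need three auxiliary results. The first two follow the plan used for
cuts in \cite{CJM2015}: either exceed the guarantee, or find a small set
whose deletion leaves a tree-like arrangement of cliques. The third
compares $\bL$ with $\bM$.

\begin{theorem}\label{thm:structure}
Given $G$, one can find in polynomial time a set $X\subseteq V(G)$, a
representation of $G-X$ as a clique pseudoforest, and a bisection of $G$
of size at least $\bM+(|X|-48)/8$.
\end{theorem}

\begin{theorem}\label{thm:dp}
Given $G$, a set $X\subseteq V(G)$, and a representation of $G-X$ as a
clique pseudoforest, one can compute $b(G)$ in time $2^{|X|}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:deficiency}
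Put $w=n-2\nu$ and $\mu=\max\{\tau,\Delta-1\}$. Then
\[
 b(G)\geq\bM+\frac7{24}\max\{0,w-\mu\}.
\]
\end{theorem}

Since $\bL=\bM+(w-\mu)/4$, Theorem~\ref{thm:deficiency} improves on
$\bL$ whenever $\bL>\bM$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (i), apply Theorem~\ref{thm:structure}. If $|X|\geq8k+48$, the
bisection it supplies has size at least $K$. Otherwise
Theorem~\ref{thm:dp} computes $b(G)$ within the stated time.

For (ii), first compute $w$ and $\mu$. This takes polynomial time,
because a component $T$ is tight exactly when every $T-v$ has a perfect
matching and there is no induced path $vaa'$ for which $T-\{v,a,a'\}$
has one. If $w-\mu\geq24k$, Theorem~\ref{thm:deficiency} gives
\[
 b(G)\geq\bL+\frac{w-\mu}{24}\geq K.
\]
Otherwise $K\leq\bM+7k$, and (i) applies with parameter $7k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
As $n$ is even, the edges of $K_n$, and hence those of $G$, can be
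partitioned into $n-1$ matchings. Therefore
\begin{equation}\label{eq:nu}
 \nu\geq\frac m{n-1},
\end{equation}
which says that $\bM\geq\bR$. The algorithm is thus given by
Theorem~\ref{thm:general}(i) with parameter $k+1$. The kernel is
constructed in Proposition~\ref{prop:kernel}, and the lower bound is
Proposition~\ref{prop:eth}.
\end{proof}

\section{Balanced blocks on a maximum matching}
\label{sec:blocks}

Our bisections are assembled from balanced blocks whose signs can be
reversed independently. Taking single matching edges as blocks gives
$\bM$ \cite{HV1991,GY2010}. Larger balanced blocks, obtained by merging
matching edges, were used for weighted triangle-free graphs by Gerke,
Gutin, Yeo, and Zhou \cite{GGYZ2024} and by Wu and Zeng \cite{WZ2026}.
We use the underlying observation in the following form.

\begin{lemma}\label{lem:sum}
Given balanced signings $x^1,\ldots,x^r$ of disjoint vertex sets, one can
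find in polynomial time a balanced signing of their union with value at
least $\sum_i\val(x^i)$.
\end{lemma}
\begin{proof}
Add the sets in order. Replacing $x^i$ by $-x^i$ preserves its value and
its balance, and negates the total contribution of the edges to earlier
sets. Choose the version for which this total is nonnegative.
\end{proof}

A \emph{couple} is any set of two vertices, and it is \emph{split} if
they receive opposite signs. When disjoint couples $\{u,u'\}$ and
$\{v,v'\}$ are both split, the edges between them contribute
\begin{equation}\label{eq:neutral}
 -x_ux_v\,(A_{uv}-A_{uv'}-A_{u'v}+A_{u'v'}).
\end{equation}
The couples are \emph{neutral} if the bracket is zero. If they are not
neutral, each way of splitting one of them can be answered by a way of
splitting the other that makes \eqref{eq:neutral} at least one.

\begin{lemma}\label{lem:couples}
Let $\mathcal C$ be a family of disjoint couples, split independently and
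uniformly at random. Let $R$ be a set of even size, disjoint from these
couples and partitioned into classes of size at most $c$. Suppose that
any two vertices from different classes form a couple that fails to be
neutral with some member of $\mathcal C$. Then the signing can be
extended so that $R$ is always balanced and the edges between $R$ and
$\bigcup\mathcal C$ have expected total contribution at least
$\min\{|R|/2,\,|R|-c\}$.
\end{lemma}
\begin{proof}
List $R$ class by class and couple the vertices in positions $i$ and
$i+|R|/2$. A couple lies within one class only if that class has size
$c'>|R|/2$, and then there are exactly $c'-|R|/2$ such couples. Hence at
least $\min\{|R|/2,\,|R|-c\}$ couples meet two classes.

For each of them, fix a member of $\mathcal C$ with which it is not
neutral, and split it so that their edges contribute at least one. Its
signs are independent of those of every other member of $\mathcal C$, so
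its remaining edges to $\bigcup\mathcal C$ have expected contribution
zero. Split all other couples of $R$ by independent fair choices.
\end{proof}

Now fix a maximum matching $M$. Its edges, regarded as couples, are
called \emph{pairs}, and the two ends of a pair are \emph{mates}. The
vertices missed by $M$ are \emph{exposed}; they form an independent set
$W$. A vertex set is \emph{closed} if it contains the mate of each of its
matched vertices. The \emph{gain} of a signing of a closed set $U$ is its
value minus the number of pairs in $U$. We call a closed set $U$
\emph{profitable} if
\[
 0<|U|\leq12
 \quad\text{and}\quad
 U\text{ has a balanced signing of gain at least }|U|/4.
\]
Such a signing need not split the pairs in $U$. Finally, $(G,M)$ is
\emph{lean} if it has no profitable set. Deleting a closed set leaves a
maximum matching of the remaining graph, and it preserves leanness.

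\section{The structure of lean graphs}
\label{sec:lean}

In the first three subsections, $(G,M)$ is assumed to be lean.

\subsection{Pairs and exposed vertices}

\begin{lemma}\label{lem:two-pairs}
Any two pairs $P,Q$ are neutral. Consequently $e(P,Q)\in\{0,2,4\}$, and
if $e(P,Q)=2$, then the two edges between $P$ and $Q$ have a common end.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:neutral} gives a balanced signing of $P\cup Q$ with
gain at least one, and this set is profitable. Writing $P=\{a,a'\}$ and
$Q=\{b,b'\}$, we thus have $A_{ab}+A_{a'b'}=A_{ab'}+A_{a'b}$. Each of
$ab,a'b'$ meets each of $ab',a'b$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:exposed}
By deleting a closed set of at most two vertices, we can ensure that
\begin{enumerate}[label=(\alph*)]
\item each exposed vertex is adjacent to both ends or to neither end of
each pair;
\item for each pair, at most one exposed vertex has a neighbor in it;
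\item the number of exposed vertices is zero or at least three.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|W|\leq2$, delete $W$. Assume that $|W|\geq3$. Every couple of
exposed vertices is neutral with every pair, since otherwise their union
is profitable. Hence, if some exposed vertex is adjacent to $a$ but not
to its mate $a'$, the same holds for all exposed vertices.

Suppose this happens for two pairs $\{a,a'\}$ and $\{b,b'\}$, with $a,b$
adjacent to $W$. Take distinct $y,z\in W$. Giving $a,b$ the sign $1$ and
$y,z$ the sign $-1$ has value $4-A_{ab}\geq3$. Splitting $\{a',b'\}$ and
applying Lemma~\ref{lem:sum}, we obtain a balanced signing of all six
vertices with value at least three. These vertices span an even number
of edges by Lemma~\ref{lem:two-pairs}, so the value is at least four. The
gain is at least two, contradicting leanness.

Thus at most one pair violates (a), and we delete it. Property (c) is
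unaffected. If two exposed vertices $y,z$ had neighbors in a remaining
pair $\{a,a'\}$, then (a) would make $yaa'z$ an augmenting path. This
proves (b).
\end{proof}

In the next two subsections we also assume (a)--(c).

\subsection{Anchors}

A vertex $v\notin P$ is an \emph{anchor} of the pair $P$ if it is
adjacent to both ends of $P$, and either $v$ is exposed or the mate of
$v$ has no neighbor in $P$. Let $D(P)$ be the set of anchors of $P$. By
Lemma~\ref{lem:two-pairs}, if $e(P,Q)=2$, then exactly one vertex of
$P\cup Q$ is an anchor of the other pair. If $e(P,Q)\in\{0,4\}$, there is
no such vertex.

\begin{lemma}\label{lem:anchors}
For distinct pairs $P,Q$,
\[
 |D(P)\sd D(Q)|\leq
 \begin{cases}
 0,&e(P,Q)=4,\\
 2,&e(P,Q)=2,\\
 3,&e(P,Q)=0.
 \end{cases}
\]
\end{lemma}
\begin{proof}
Let $T\subseteq(D(P)\sd D(Q))\setminus(P\cup Q)$. We construct a closed
set of at most $4+2|T|$ vertices with a balanced signing of gain at least
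\begin{equation}\label{eq:anchor-gain}
 e(P,Q)-4+2|T|.
\end{equation}
Give both ends of $P$ the sign $1$ and both ends of $Q$ the sign $-1$.
This signing of $P\cup Q$ has gain $e(P,Q)-4$. Give the sign $-1$ to
$T\cap D(P)$ and the sign $1$ to $T\cap D(Q)$.

Add the mate of each matched vertex of $T$ with the opposite sign. This
is consistent: two mates cannot be anchors of the same pair, so if both
lie in $T$, they already have opposite signs. Let $S$ be one of the added
pairs. As $S$ is split, Lemma~\ref{lem:two-pairs} shows that the edges
between $S$ and $P$ contribute $-2x_v$ if $S$ contains a vertex
$v\in D(P)$, and zero otherwise. Likewise, those between $S$ and $Q$
contribute $2x_v$ if $S$ contains a vertex $v\in D(Q)$, and zero
otherwise. Suppose by symmetry that $S$ contains $v\in T\cap D(P)$. The
first contribution is two. Since $v\notin D(Q)$, the second is two if the
mate of $v$ lies in $D(Q)$, and zero otherwise. Their sum is therefore at
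least $2|S\cap T|$.

By (a), each exposed vertex of $T$ is adjacent to just one of $P,Q$, and
these edges contribute two. By (b), $T$ has at most two exposed vertices,
and if it has two, their signs are opposite. If it has exactly one, use
(b) and (c) to choose an exposed vertex with no neighbor in $P\cup Q$,
and add it with the opposite sign.

The resulting set is closed and balanced, and it has the required size.
The edge inside an added pair contributes one and so does not change the
gain. Edges between different added pairs contribute zero in total by
neutrality, and edges from exposed vertices to added pairs do so by (a).
This proves \eqref{eq:anchor-gain}.

If $(e(P,Q),|T|)$ were $(4,1)$, $(2,2)$, or $(0,4)$, we would obtain gain
at least $2$, $2$, or $4$ on at most $6$, $8$, or $12$ vertices,
respectively. Each of these sets would be profitable. Hence
$D(P)\sd D(Q)$ has at most $0$, $1$, or $3$ vertices outside $P\cup Q$ in
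the three cases. It has one vertex in $P\cup Q$ when $e(P,Q)=2$, and none
otherwise.
\end{proof}

\begin{lemma}\label{lem:few-anchors}
Every pair has at most three matched anchors. Moreover, there is a set
$Y$ of at most four vertices such that $|D(P)\setminus Y|\leq1$ for every
pair $P$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_r$ be the matched anchors of $P$. They lie in distinct
pairs $Q_1,\ldots,Q_r$, and $e(P,Q_i)=2$ for each $i$. By
Lemma~\ref{lem:anchors}, $D(Q_i)$ contains at least $r-2$ of the vertices
$v_j$, and it does not contain $v_i$. For $i\ne j$, at most one of
$v_j\in D(Q_i)$ and $v_i\in D(Q_j)$ holds. Thus
$r(r-2)\leq\binom r2$, and $r\leq3$.

If there are no pairs, take $Y=\varnothing$. Otherwise let $Y$ be a
largest set of the form $D(P)$. By (b) and the first assertion,
$|Y|\leq4$. For any pair $P$, the choice of $Y$ gives
$|D(P)\setminus Y|\leq|Y\setminus D(P)|$. These two numbers sum to at
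most three by Lemma~\ref{lem:anchors}, so the first is at most one.
\end{proof}

\subsection{Completely joined pairs}

Let $H$ be the graph whose vertices are the pairs, with $P$ adjacent to
$Q$ when $e(P,Q)=4$. By Lemma~\ref{lem:anchors}, pairs in one component
of $H$ have the same anchors. If $e(P,Q)=2$, the anchor in $P\cup Q$
belongs to exactly one of $D(P),D(Q)$. Hence
\begin{equation}\label{eq:component}
 e(P,Q)\in\{0,4\}
 \quad\text{whenever $P,Q$ lie in the same component of $H$.}
\end{equation}

\begin{lemma}\label{lem:paths}
The graph $H$ has at most seven vertex-disjoint induced three-vertex
paths.
\end{lemma}
\begin{proof}
In this proof, the two ends of a pair always receive the same sign. If
pairs $S_1,\ldots,S_r$ receive signs $c_1,\ldots,c_r$, the gain is
\begin{equation}\label{eq:mono}
 -2r-\sum_{i<j}e(S_i,S_j)c_ic_j.
\end{equation}
Let $P_1QP_2$ and $P_1'Q'P_2'$ be disjoint induced paths in $H$. By
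\eqref{eq:component}, $e(P_1,P_2)=e(P_1',P_2')=0$. Put
\[
 p_i=e(P_i,Q'),\qquad p_j'=e(Q,P_j'),\qquad \gamma=e(Q,Q').
\]
We claim that $\gamma=2$.

Give opposite signs to $P_i,Q$, and opposite signs to $P_j',Q'$. By
\eqref{eq:mono}, the two relative choices have gains
$\pm(e(P_i,P_j')-p_i-p_j'+\gamma)$. These numbers are even, and gain two
on eight vertices is profitable. Consequently
\begin{equation}\label{eq:cross}
 e(P_i,P_j')=p_i+p_j'-\gamma\qquad(i,j\in\{1,2\}).
\end{equation}

\smallskip\noindent\emph{Case 1: $\gamma=0$.}
Give the sign $1$ to $P_1,P_2,Q'$ and the sign $-1$ to $P_1',P_2',Q$.
Write $p=p_1+p_2+p_1'+p_2'$. By \eqref{eq:mono} and \eqref{eq:cross}, the
gain is
\[
 -12+16+\sum_{i,j}e(P_i,P_j')-p=4+p\geq4.
\]
These twelve vertices form a profitable set, a contradiction.

\smallskip\noindent\emph{Case 2: $\gamma=4$.}
All six pairs lie in one component of $H$, so every $p_i$ and $p_j'$ is
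zero or four. Equation \eqref{eq:cross} gives $p_i+p_j'\geq4$ for all
$i,j$. Thus $p_1=p_2=4$ or $p_1'=p_2'=4$, and by symmetry we may assume
the former. Giving the sign $1$ to $P_1,P_2$ and the sign $-1$ to $Q,Q'$
has gain $-8+16-4=4$ on eight vertices, again a contradiction.

\smallskip
This proves the claim. If there were eight disjoint induced paths, then
of any two of their centers, one would contain an anchor of the other.
The numbers of matched anchors of the eight centers would sum to at least
$\binom82=28$, whereas Lemma~\ref{lem:few-anchors} allows at most $24$.
\end{proof}

\subsection{The deletion set}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $G$ be arbitrary and compute a maximum matching $M$. By testing all
sets of at most twelve vertices, find a maximal family of disjoint
profitable sets, and let $X_0$ be their union. Split each pair outside
$X_0$. The number of exposed vertices outside $X_0$ is even, so they can
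be grouped into split couples. Lemma~\ref{lem:sum} gives a balanced
signing of $V(G)$ with value at least $\nu+|X_0|/4$, that is, a bisection
of size at least $\bM+|X_0|/8$.

The graph $G-X_0$ with the remaining pairs is lean. Delete at most two
vertices as in Lemma~\ref{lem:exposed}, and define the anchors, the set
$Y$, and the graph $H$ in the result. Choose a maximal family of disjoint
induced three-vertex paths in $H$ and delete their pairs. By
Lemma~\ref{lem:paths}, this removes at most $42$ vertices of $G$.

Every component of what remains of $H$ is complete. The pairs in such a
component therefore span a clique $C$ of $G$. They have a common anchor
set $D(C)$, which is disjoint from $C$ and completely joined to it.
Regard each remaining exposed vertex as a one-vertex clique without
anchors. By Lemma~\ref{lem:two-pairs} and property (a), every edge
between different cliques joins one of them to one of its anchors. Two
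cliques cannot each contain an anchor of the other, since the two pairs
containing those anchors would then do so as well.

Finally, delete $Y$ and discard empty cliques. Each clique retains at
most one anchor, which we take as its parent. This is a clique
pseudoforest, and the set $X$ of all deleted vertices satisfies
$|X|\leq|X_0|+2+42+4$. Every step takes polynomial time.
\end{proof}

\section{Balancing a clique pseudoforest}
\label{sec:dp}

The edges inside a clique depend only on the sum of its signs. This
allows a dynamic program to keep track of the balance.

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Try every signing of $X$. For $v\notin X$, put
$h_v=\sum_{u\in X}A_{uv}x_u$. It remains to maximize
\begin{equation}\label{eq:objective}
 -\sum_{uv\in E(G-X)}x_ux_v-\sum_{v\notin X}h_vx_v
\end{equation}
subject to $\sum_{v\notin X}x_v=-\sum_{u\in X}x_u$. It suffices to find
the maximum within each component of $G-X$ for every prescribed sum of
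signs. The components can then be combined one at a time, retaining the
best value for each partial sum in $\{-n,\ldots,n\}$.

Consider one component. If its digraph of cliques has a cycle, choose a
clique $C_0$ on the cycle, with parent $u$, and try both values of $x_u$.
Prescribe that sign at $u$, add it to $h_v$ for each $v\in C_0$, and
remove the edges between $u$ and $C_0$. This leaves
\eqref{eq:objective} unchanged. We may therefore assume that the cliques
form a rooted tree, with at most one prescribed sign.

Define vertex sets from the leaves upward: $T(C)$ is the union of the
sets $T(v)$ with $v\in C$, and $T(v)$ consists of $v$ and all sets $T(C)$
for which $C$ has parent $v$. Let $f_v(\varepsilon,j)$ be the maximum of
the terms of \eqref{eq:objective} within $T(v)$, over signings with sum
$j$ and $x_v=\varepsilon$. Let $g_C(\varepsilon,j)$ be the maximum, over
signings of $T(C)$ with sum $j$, of the terms within $T(C)$ minus
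$\varepsilon\sum_{v\in C}x_v$. All signings must respect the prescribed
sign, and infeasible entries are $-\infty$. For an allowed sign
$\varepsilon$ at $v$,
\[
 f_v(\varepsilon,j)=-h_v\varepsilon+\max\sum_C g_C(\varepsilon,j_C),
\]
where $C$ ranges over the cliques with parent $v$, and the maximum is
over integers $j_C$ with $\varepsilon+\sum_Cj_C=j$. Similarly,
\[
 g_C(\varepsilon,j)=\max\Bigl\{\frac{|C|-\sigma^2}2-\varepsilon\sigma
   +\sum_{v\in C}f_v(x_v,j_v)\Bigr\},
 \qquad \sigma=\sum_{v\in C}x_v,
\]
where the maximum is over signs $x_v$ and integers $j_v$ with
$\sum_{v\in C}j_v=j$. Both maxima can be computed by adding one summand
at a time and recording at most two partial sums, each lying in
$\{-n,\ldots,n\}$. The required values are $g_C(0,j)$ for the root clique
$C$. Thus each signing of $X$ takes polynomial time.
\end{proof}

\section{Exposed vertices and tight components}
\label{sec:deficiency}

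For a maximum matching and an exposed vertex $y$, let $S(y)$ be the set
of neighbors of $y$ whose mates are not adjacent to $y$. Let $Z$ be the
set of exposed vertices with $S(y)=\varnothing$. The next lemma is due to
Lee, Loh, and Sudakov \cite{LLS2013}; we include its short proof.

\begin{lemma}\label{lem:tight}
Some maximum matching has $|Z|\leq\tau$.
\end{lemma}
\begin{proof}
Choose a maximum matching $M$ minimizing $|Z|$, and let $z\in Z$. Take a
maximal set $T\ni z$ such that $T\setminus\{z\}$ is a union of pairs and
$G[T]-v$ has a perfect matching for every $v\in T$. The latter condition
implies that $G[T]$ is connected.

Replacing the pairs in $T$ by any perfect matching of $G[T]-v$ gives a
maximum matching that exposes $v$ in place of $z$. Hence no other exposed
vertex $y$ has a neighbor in $T$, and the replacement does not change
$S(y)$. By the choice of $M$, we have $S(v)=\varnothing$ for the new
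matching. It follows that $G[T]$ is tight.

If $v\in T$ had a neighbor $a\notin T$, then $a$ would be matched and $v$
would also be adjacent to its mate $a'$. Adding $a,a'$ to $T$ would
preserve both defining properties, contrary to maximality. So $G[T]$ is a
tight component whose only exposed vertex is $z$.
\end{proof}

Coupling the exposed vertices, as in \cite{LLS2013}, yields the bound
$\bL$. To improve on it, we sign most of them in groups of four.

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
Lemma~\ref{lem:sum} gives $b(G)\geq\bM$, so assume $w>\mu$. Then
$\mu\geq1$, since a graph with $\mu=0$ is a perfect matching. Choose $M$
by Lemma~\ref{lem:tight} and partition $W$ into classes according to
$S(y)$. The class $Z$ has at most $\tau$ vertices. Every other class lies
in the neighborhood of a matched vertex, and so has at most $\Delta-1$
vertices. If $a\in S(y)\setminus S(y')$, then $\{y,y'\}$ is not neutral
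with the pair containing $a$. Hence Lemma~\ref{lem:couples} applies, with
$\mathcal C=M$ and $c=\mu$, to every subset of $W$ of even size.

For each $y\in W\setminus Z$, choose $a(y)\in S(y)$. The mate of $a(y)$
has no exposed neighbor, by the definition of $S(y)$ and the absence of
augmenting paths. Call a four-element set $F\subseteq W\setminus Z$
\emph{good} if $y'$ is not adjacent to $a(y)$ for any distinct
$y,y'\in F$. The four vertices $a(y)$ then lie in different pairs, and
the only edges between $F$ and these pairs are the four edges $ya(y)$.

Start with $R=W$, and remove a good set from $R$ as long as
$|R|\geq7\mu$. To see that one exists, draw an arc from $y$ to $y'$ on
$R\setminus Z$ whenever $y'\ne y$ is adjacent to $a(y)$. This digraph has
at least $6\mu$ vertices and outdegrees at most $\Delta-2\leq\mu-1$. By
Tur\'an's theorem, its underlying graph has an independent set of size at
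least $6\mu/(2\mu-1)>3$. Suppose the process removes $q$ good sets. At
the end,
\[
 |R|=w-4q<7\mu,
 \qquad\text{and}\qquad
 |R|\geq7\mu-4\geq2\mu\quad\text{if }q\geq1.
\]

Split all pairs independently and uniformly at random. The edges between
matched vertices have expected total contribution $\nu$. For each removed
set $F$, choose a balanced signing as a function of the four signs
$x_{a(y)}$ alone, maximizing the contribution of the edges $ya(y)$. This
contribution is $4-\bigl|\sum_{y\in F}x_{a(y)}\bigr|$, whose expectation
is $5/2$. Every other edge at $F$ leads to a pair whose signs are
independent of those of $F$, and has expected contribution zero. Sign $R$
by Lemma~\ref{lem:couples}. Since $W$ is independent, we obtain
\[
 s(G)\geq\nu+\frac{5q}2+\min\Bigl\{\frac{|R|}2,\,|R|-\mu\Bigr\}.
\]
If $|R|<2\mu$, then $q=0$ and $s(G)\geq\nu+w-\mu$. Otherwise
\[
 s(G)\geq\nu+\frac{w-\mu}2+\frac{\mu+q}2\geq\nu+\frac7{12}(w-\mu),
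\]
because $w-\mu<4q+6\mu\leq6(\mu+q)$. In both cases the theorem follows
from $b(G)=(m+s(G))/2$.
\end{proof}

\section{A kernel with linearly many vertices}
\label{sec:kernel}

Close to the bound $\bR$, almost all vertices must lie in one clique or
one independent set. We show that most of them are twins, and then apply
the reduction that Gutin and Yeo \cite{GY2010} used for nonadjacent
twins.

\begin{proposition}\label{prop:kernel}
Problem~\ref{prob:GY} has a kernel with $O(k)$ vertices.
\end{proposition}
\begin{proof}
Whenever the answer has been determined, we output a fixed instance with
that answer. We may assume $k\geq1$ and $n\geq4$. Put $t=2k+2$. The
answer is positive if $s(G)\geq m/(n-1)+t$, and in particular, by
\eqref{eq:nu}, if $s(G)\geq\nu+t$. Apply Theorem~\ref{thm:structure}.
Since $s(G)\geq\nu$ and $s(G)\geq\nu+(|X|-48)/4$, we may assume that
\begin{equation}\label{eq:kernel-start}
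 \nu<\frac m{n-1}+t,\qquad |X|<4t+48.
\end{equation}
Put $t'=t+|X|+2$, so that $t'=O(k)$.

\medskip\noindent\emph{Step 1: a large clique or independent set.}

Let $c$ be the largest size of a clique in the representation of $G-X$,
with $c=0$ if $X=V(G)$. These cliques together span at most
$c\sum_C\lfloor|C|/2\rfloor\leq c\nu$ edges. At most $n$ edges join
cliques to their parents, and at most $|X|(n-1)$ edges meet $X$. With
\eqref{eq:kernel-start}, this gives
\[
 \nu\,(n-1-c)<(n-1)\,t'.
\]
If $c<n/2$, then $\nu<2t'$, and we let $R$ be the set of exposed vertices
of a maximum matching. If $c\geq n/2$, then
$\nu\geq(n-2)/4\geq(n-1)/6$. Hence $n-c\leq6t'$, and we let $R$ be a
clique of size $c$ in the representation. In both cases $R$ is a clique
or an independent set, and $r:=n-|R|\leq6t'$.

\medskip\noindent\emph{Step 2: a large set of twins.}

If $n\leq2r$, the graph is already small enough. Otherwise couple the $r$
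vertices outside $R$ with distinct vertices of $R$. Let $\mathcal C$ be
this family of couples, and let $R'$ consist of the other $n-2r$ vertices
of $R$. Partition $R'$ according to neighborhoods outside $R$, and let
$T$ be a largest class.

If $u,u'\in R'$ are distinguished by $v\notin R$, then $\{u,u'\}$ is not
neutral with the couple containing $v$, whose other vertex is adjacent to
both or neither of $u,u'$. Thus Lemma~\ref{lem:couples} applies to $R'$.
The edges within $\bigcup\mathcal C$ have nonnegative expected
contribution. The edges within $R'$ contribute at least $\nu-r$ in every
balanced signing. Indeed, they contribute $n/2-r$ if $R$ is a clique,
while $\nu\leq r$ if $R$ is independent. Therefore
\[
 s(G)\geq\nu-r+\frac{|R'|-|T|}2.
\]
If $|R'|-|T|\geq2(r+t)$, the answer is positive. We may thus assume that
$n-|T|<4r+2t$.

\medskip\noindent\emph{Step 3: deleting twins.}

Every permutation of $T$ extends to an automorphism of $G$ fixing all
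other vertices. If $|T|>n/2$, every bisection has vertices of $T$ on both
sides. For any distinct $u,u'\in T$, some maximum bisection therefore
splits $\{u,u'\}$. When this couple is split, the contributions of its
edges to the other vertices cancel. Hence
\[
 s(G)=s(G-\{u,u'\})+A_{uu'}.
\]
Delete two vertices of $T$ repeatedly, as long as $T$ contains more than
half of the current vertices. The number of vertices outside $T$ does not
change, so the final graph $G'$ has fewer than $8r+4t=O(k)$ vertices. The
displayed identity determines the integer $b(G)-b(G')$, and so turns the
original question into one of the form $b(G')\geq K'$.

The answer is immediate if $G'$ has no vertices, if $K'>|E(G')|$, or if
$K'\leq\lceil\bR(G')\rceil$. Otherwise output $G'$ with parameter
$K'-\lceil\bR(G')\rceil$, which is at most $|E(G')|$.
\end{proof}

\section{Optimality and edge weights}
\label{sec:sharpness}

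We finish with two limits on possible improvements. The first follows
from a standard reduction.

\begin{proposition}\label{prop:eth}
Unless the Exponential Time Hypothesis fails, Problem~\ref{prob:GY}
cannot be solved in time $2^{o(k)}n^{O(1)}$.
\end{proposition}
\begin{proof}
By the sparsification lemma \cite{IPZ2001} and the usual linear-size
reduction from $3$-SAT, the hypothesis excludes a $2^{o(N+L)}$-time
algorithm for not-all-equal $3$-SAT with $N$ variables and $L$ clauses.
For each variable, create an edge whose ends represent its two literals.
For each clause, create a new triangle and join its three vertices to the
three literals of the clause, one each. A cut has size at least $N+5L$
exactly when it contains two edges of each triangle and all other edges.
Such a cut exists exactly when the formula has a not-all-equal
assignment.

Double the order by adding isolated vertices, so that every cut extends
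to a bisection. The question is then equivalent to the instance of
Problem~\ref{prob:GY} with $k=\max\{0,\,N+5L-\lceil\bR\rceil\}$. Both $n$
and $k$ are $O(N+L)$.
\end{proof}

For nonnegative edge weights, the proof of Lemma~\ref{lem:sum} gives a
bisection of weight at least half the total weight plus half the maximum
weight of a matching. Theorem~\ref{thm:general}(i) does not extend to
this bound unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:weighted}
For nonnegative integer edge weights given in binary, it is NP-hard to
decide whether some bisection exceeds the weighted matching bound by at
least one.
\end{proposition}
\begin{proof}
Woeginger and Yu \cite{WY1992} proved that it is NP-complete to decide
whether positive integers $a_1,\ldots,a_r$ have two disjoint nonempty
subfamilies with the same sum. We may assume that the $a_i$ are distinct,
since otherwise the answer is positive. Take disjoint couples
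$P_1,\ldots,P_r$ and $2r$ isolated vertices. Join the ends of $P_i$ by an
edge of weight $d_i=(r+1)a_i^2-1$. For $i\ne j$, add all four edges
between $P_i$ and $P_j$, each of weight $(r+1)a_ia_j$. This weight is at
most $(d_i+d_j)/2$, so the maximum weight of a matching is $\sum_id_i$.

Every signing of $\bigcup_iP_i$ extends to a balanced signing. Let
$c_i\in\{-1,0,1\}$ be half the sum of the signs on $P_i$. The edge in
$P_i$ has weighted contribution $d_i(1-2c_i^2)$, and the edges between
$P_i$ and $P_j$ together contribute $-4(r+1)a_ia_jc_ic_j$. Thus the
weight of the bisection minus the matching bound equals
\[
 \sum_ic_i^2-(r+1)\Bigl(\sum_ia_ic_i\Bigr)^2.
\]
This is at least one exactly when $c\ne0$ and $\sum_ia_ic_i=0$, that is,
when the indices with $c_i=1$ and those with $c_i=-1$ give two subfamilies
as required.
\end{proof}

\end{document}
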